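\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}_0}
\newcommand{\Fp}{\mathcal{F}_{0,+}}
\newcommand{\So}{\mathcal{S}_0}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\vb}{\overline{v}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short existence proof for a rigid disk in a two-dimensional ideal flow with vortex sheet initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

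\begin{document}
\maketitle

\begin{abstract}
A theorem of Sueur provides weak solutions for the motion of a disk in a planar ideal fluid when the initial vorticity is a mirror symmetric measure, nonnegative on one side of the axis, and the energy is finite. These solutions satisfy the energy inequality, and the acceleration of the disk is bounded. We give a short proof of the full statement. The velocity in the upper half of the fluid is extended by zero, so that the boundary becomes one more vortex sheet. An explicit multiplier controls this sheet, and Cauchy's formula in the whole plane then identifies the limit of the nonlinear term. No estimate on the Green's function of the fluid domain and no correction of the test functions is needed.
\end{abstract}

\section{Introduction}

\subsection{A disk in a two-dimensional ideal flow}

A homogeneous disk of radius one, density $\rho>0$ and mass $m=\rho\pi$ moves in an incompressible ideal fluid of density one which fills the rest of the plane. The fluid obeys the Euler equations and slips along the disk, and the disk is driven by the pressure. Since the pressure exerts no torque on a disk, rotation plays no role.

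\subsection{Equations in the body frame}

We place the origin at the center of the moving disk. The solid then occupies the closed unit disk $\So$, and the fluid occupies $\F:=\R^2\setminus\So$. The fluid velocity $v$, the pressure $q$ and the solid velocity $\ell$ satisfy
\begin{align}
\partial_t v+((v-\ell)\cdot\nabla)v+\nabla q=0,\qquad \div v&=0 &&\text{in }\F,\label{E1}\\
v\cdot\n&=\ell\cdot\n &&\text{on }\partial\So,\label{E2}\\
m\ell'&=\int_{\partial\So}q\,\n\,ds,\label{E3}\\
(v,\ell)|_{t=0}&=(v_0,\ell_0).\label{E4}
\end{align}
Here $\n$ is the unit normal pointing out of the fluid, so that $\n=-x$ on $\partial\So$. We write $x^\perp:=(-x_2,x_1)$ and $\omega:=\curl v=\partial_1v_2-\partial_2v_1$, and $(e_1,e_2)$ is the canonical basis.

\subsection{Vortex sheet data}

Global classical solutions of \eqref{E1}--\eqref{E4} were constructed by Ortega, Rosier and Takahashi \cite{ORT}, and in Sobolev spaces by Rosier and Rosier \cite{RR}. Glass and Sueur \cite{GS} treated compactly supported vorticities in $L^p$, $p>1$.

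For a fluid alone, Delort \cite{Delort} obtained weak solutions when the vorticity is a nonnegative measure in $H^{-1}$; see also Majda \cite{Majda} and the simplified proof of Schochet \cite{Schochet}. Lopes Filho, Nussenzveig Lopes and Xin allowed a change of sign across an axis of symmetry, first in the plane \cite{LNX01} and then outside a fixed symmetric obstacle \cite{LNX06}. Their key tool is an $L^2$ estimate of the velocity on the boundary of the half domain. Sueur \cite{Sueur} extended their result to a moving disk, and this is the theorem we reprove. Its specific difficulty is that the test functions do not vanish on the body, and are not even tangent to it.

The relation between test functions reaching the boundary and the force on an obstacle was studied further in \cite{ILNS}. A recent preprint of Li \cite{Li} treats vorticities of arbitrary sign in the whole plane by convex integration. Its main theorem involves neither a body nor an energy inequality.

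\subsection{Mirror symmetry and Cauchy data}\label{CD}

Set $\tilde x:=(x_1,-x_2)$, $\mathcal F_{0,\pm}:=\{x\in\F:\ \pm x_2>0\}$ and $\Gamma_+:=\partial\Fp$. Thus $\Gamma_+$ consists of a half circle and two horizontal half lines. On $\Gamma_+$, $\n$ denotes the normal pointing out of $\Fp$. The pair $(v,\ell)$ is \emph{mirror symmetric} if $v(\tilde x)=\widetilde{v(x)}$ and $\ell_2=0$.

The data are those of \cite{Sueur}. Let $\ell_0=(\ell_{0,1},0)$, let $\omega_{0,+}$ be a bounded nonnegative measure with compact support in $\Fp$, and let $\omega_0$ be its extension to $\F$ which is odd in $x_2$. The initial fluid velocity is
\begin{equation}\label{v0}
v_0(x):=\int_{\F}\big(H(x-y)-H(x-y^*)\big)\,d\omega_0(y)+\ell_{0,1}\nabla\Phi_1(x),
\end{equation}
where
\[
H(x):=\frac{x^\perp}{2\pi|x|^2},\qquad y^*:=\frac{y}{|y|^2},\qquad \Phi_1(x):=-\frac{x_1}{|x|^2}.
\]
The pair $(v_0,\ell_0)$ is mirror symmetric, and $\curl v_0=\omega_0$. We denote by $\vb_0$ the field equal to $v_0$ in $\F$ and to $\ell_0$ in $\So$.

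\subsection{Weak formulation}

The energy space is
\[
\cH:=\{\Psi\in L^2(\R^2;\R^2):\ \div\Psi=0\text{ in }\R^2,\ \Psi\text{ is constant in }\So\}.
\]
For $\vb\in\cH$ we write $v$ for its restriction to $\F$ and $\ell_v$, or simply $\ell$, for its value in $\So$. The scalar product is
\[
(\overline u,\vb)_\rho:=m\,\ell_u\cdot\ell_v+\int_{\F}u\cdot v\,dx,
\]
with norm $\|\cdot\|_\rho$. Let $\cH_T$ be the space of those $\Psi\in C^1([0,T];\cH)$ whose restriction to the fluid belongs to $C^1_c([0,T]\times\overline{\F})$.

\begin{Definition}[\cite{Sueur}]
A field $\vb\in C([0,T];\cH-w)$ is a weak solution of \eqref{E1}--\eqref{E4} with data $\vb_0\in\cH$ if, for every $\Psi\in\cH_T$,
\begin{equation}\label{weak}
\begin{split}
(\Psi(T),\vb(T))_\rho-(\Psi(0),\vb_0)_\rho
={}&\int_0^T(\partial_t\Psi,\vb)_\rho\,dt\\
&+\int_0^T\!\!\int_{\F}v\cdot((v-\ell)\cdot\nabla)\Psi\,dx\,dt.
\end{split}
\end{equation}
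\end{Definition}

\subsection{Main result}

\begin{Theorem}[Sueur \cite{Sueur}]\label{main}
Let $\vb_0\in\cH$ be as in Section \ref{CD} and let $T>0$. Then \eqref{E1}--\eqref{E4} has a mirror symmetric weak solution on $[0,T]$ such that
\[
\|\vb(t)\|_\rho\leq\|\vb_0\|_\rho\ \text{ for all }t\in[0,T],
\qquad
\|\ell'\|_{L^\infty(0,T)}\leq C_m\|\vb_0\|_\rho^2,
\]
where $C_m$ depends only on $m$.
\end{Theorem}

The proof in \cite{Sueur} expresses the nonlinear term through the Biot--Savart kernel of $\F$. This requires a decomposition of the velocity, a bound on the symmetrized kernel up to the boundary, and a lift which makes the test functions tangent. It then calls for compactness of the vorticities as measures, a cut-off near the body, a representation formula for the limit vorticity, and the non-concentration lemma of \cite{LNX06}.

These steps are replaced here by one observation. After extension by zero outside $\Fp$, the divergence and curl of the velocity are locally dominated by nonnegative measures which are bounded in $L^2(0,T;H^{-1}(\R^2))$ (Lemma \ref{dom}). Such a bound gives weak continuity of the nonlinear term in the whole plane, for arbitrary test functions (Lemma \ref{cancel}). The proof of that lemma compares two terms of the approximating sequence, so the vorticity of the limit never appears. Apart from textbook facts, the only result we quote is the existence and uniqueness of smooth solutions.

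Several ingredients are borrowed. The regularization scheme and the added mass argument are as in \cite{Sueur}. Lemma \ref{trace} is the boundary estimate of \cite{LNX01,LNX06,Sueur}, for which we give an explicit multiplier. Those papers also control the vorticity near the boundary by the energy and the trace, which is the idea behind Lemma \ref{dom}. Lemma \ref{cancel} is a version of Delort's concentration-cancellation lemma \cite{Delort}, with Schochet's difference quotient \cite{Schochet} and a logarithmic energy in the spirit of \cite{Majda}. Viewing a wall as a vortex sheet is classical; see for instance \cite{ADL}. Our contribution is the way these ideas are combined, which removes the boundary from the passage to the limit.

\section{Proof}

We approximate the data by smooth ones, obtain a weak limit of the corresponding solutions, and identify the limit of the quadratic term. Two elementary formulas, \eqref{stokes} and \eqref{bessel}, are proved in the appendix.

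\subsection{A regularized sequence}

We use the case $s=4$ of the global $H^s$ theory of Rosier and Rosier.

\begin{Proposition}[\cite{RR}]\label{smooth}
Let $\vb_0\in\cH$ satisfy $v_0\in H^4(\F)$ and $\curl v_0\in L^1(\F)$. For every $T>0$, the system \eqref{E1}--\eqref{E4} has a unique solution with $v\in C([0,T];H^4(\F))$, $\nabla q\in C([0,T];H^3(\F))$ and $\ell\in C^1([0,T])$.
\end{Proposition}

Let now $\vb_0$ be as in Theorem \ref{main}, and let $w:=H*\omega_0$. By \eqref{v0}, the difference $v_0-w$ is smooth and curl free on $\overline{\F}$. The field $w$ is divergence free and harmonic off the support of $\omega_0$, and $w\in L^2_{\rm loc}(\R^2)$ because $v_0\in L^2(\F)$. Given radial nonnegative mollifiers $\eta_n$ supported in $B(0,1/n)$, we set
\[
\vb_0^n:=\vb_0+\eta_n*w-w .
\]
By the mean value property, $\eta_n*w-w$ vanishes at distance more than $1/n$ from the support of $\omega_0$. Hence, for large $n$, the field $\vb_0^n$ belongs to $\cH$ and is mirror symmetric, and
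\[
\vb_0^n\to\vb_0\quad\text{strongly in }\cH .
\]
Moreover $v_0^n$ is smooth on $\overline{\F}$. Near infinity it is harmonic and square integrable, so $v_0^n\in H^4(\F)$. Its vorticity $\eta_n*\omega_0$ is compactly supported and nonnegative in $\Fp$.

Let $(v^n,\ell^n,q^n)$ be the solution given by Proposition \ref{smooth}, and $\vb^n\in C^1([0,T];\cH)$ the associated field. It is mirror symmetric by uniqueness, so $v^n-\ell^n$ is tangent to $\Gamma_+$. The vorticity $\omega^n$ is transported by this divergence free field. It therefore remains compactly supported, and
\begin{equation}\label{vort}
\omega^n\geq0\ \text{ in }\Fp,\qquad \int_{\Fp}\omega^n\,dx=M:=\omega_{0,+}(\Fp).
\end{equation}

For $\Psi\in\cH$ and $p\in C^1(\overline{\F})$ with $\nabla p\in L^2(\F)$, we have Stokes' formula
\begin{equation}\label{stokes}
\int_{\F}\nabla p\cdot\Psi\,dx=\ell_\Psi\cdot\int_{\partial\So}p\,\n\,ds .
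\end{equation}
Let $\mathcal V$ be the space of those $\Psi\in\cH$ whose restriction to $\F$ is in $H^1\cap W^{1,\infty}$. We multiply \eqref{E1} by $\Psi\in\mathcal V$, use \eqref{stokes} and \eqref{E3} for the pressure, and integrate by parts:
\begin{equation}\label{id}
(\partial_t\vb^n,\Psi)_\rho
=-\int_{\F}\Psi\cdot((v^n-\ell^n)\cdot\nabla)v^n\,dx
=\int_{\F}v^n\cdot((v^n-\ell^n)\cdot\nabla)\Psi\,dx .
\end{equation}
Thus $\vb^n$ satisfies \eqref{weak} with data $\vb_0^n$. For $\Psi=\vb^n(t)$ the last two members of \eqref{id} are opposite, hence zero, so that
\begin{equation}\label{energy}
\|\vb^n(t)\|_\rho=\|\vb_0^n\|_\rho .
\end{equation}

\subsection{Temporal estimate and body acceleration}

By \eqref{id} and \eqref{energy}, every $\Psi\in\mathcal V$ satisfies
\begin{equation}\label{lip}
\Big|\frac{d}{dt}(\vb^n,\Psi)_\rho\Big|
\leq\big(\|\nabla\Psi\|_{L^\infty(\F)}+m^{-1/2}\|\nabla\Psi\|_{L^2(\F)}\big)\|\vb_0^n\|_\rho^2 .
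\end{equation}
The space $\mathcal V$ is dense in $\cH$: replace $\Psi\in\cH$ by $\Psi(\cdot/\lambda)$ with $\lambda>1$ close to $1$, and mollify at a scale smaller than $\lambda-1$. By Ascoli's theorem, a subsequence, which we do not relabel, converges in $C([0,T];\cH-w)$ to some $\vb$. In particular
\begin{equation}\label{conv}
v^n(t)\rightharpoonup v(t)\ \text{ in }L^2(\F),\qquad \ell^n(t)\to\ell(t),\qquad\text{for every }t\in[0,T].
\end{equation}
The limit is mirror symmetric. The energy inequality follows from \eqref{energy} and the strong convergence of the data.

The field $\Xi$ equal to $e_1$ in $\So$ and to $\nabla\Phi_1$ in $\F$ belongs to $\mathcal V$. Formula \eqref{stokes} with $p=\Phi_1$ gives $(\vb^n,\Xi)_\rho=(m+\pi)\ell_1^n$. Applying \eqref{lip} to $\Xi$ and letting $n\to\infty$, we find that $\ell$ is Lipschitz with constant $C_m\|\vb_0\|_\rho^2$.

By \eqref{conv} and dominated convergence, every term of \eqref{weak} passes to the limit, except possibly the one which is quadratic in $v$. It remains to prove that, for $\Psi\in\cH_T$,
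\begin{equation}\label{goal}
\int_0^T\!\!\int_{\F}v^n\cdot(v^n\cdot\nabla)\Psi\,dx\,dt\longrightarrow\int_0^T\!\!\int_{\F}v\cdot(v\cdot\nabla)\Psi\,dx\,dt .
\end{equation}

\subsection{Estimate of the velocity on the boundary}

\begin{Lemma}\label{trace}
We have $\displaystyle\sup_n\int_0^T\!\!\int_{\Gamma_+}\frac{|v^n|^2}{1+|x|^2}\,ds\,dt<\infty$.
\end{Lemma}

\begin{proof}
We omit the index $n$. The multiplier is the angle seen from the lowest point $-e_2$ of the disk:
\[
\theta(x):=\arctan\frac{x_1}{1+x_2},\qquad X:=(\nabla\theta)^\perp=\frac{x+e_2}{|x+e_2|^2}.
\]
On $\overline{\Fp}$ we have $|x+e_2|^2\geq2$, so $\theta$, $X$ and $\nabla X$ are bounded and $|X|\leq1$. Taking $\n=-x$ on the half circle and $\n=-e_2$ on the half lines, we find in both cases
\[
X\cdot\n=-\frac1{1+|x|^2}\quad\text{on }\Gamma_+ .
\]
Since $v$ and $X$ are divergence free and $(v\cdot\nabla)v=\frac12\nabla|v|^2+\omega v^\perp$, we have the Rellich identity
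\[
\div\Big((v\cdot X)v-\tfrac12|v|^2X\Big)=\omega\,v\cdot\nabla\theta+v\cdot(v\cdot\nabla)X .
\]
The field on the left is in $W^{1,1}(\Fp)$, and we integrate over $\Fp$. Transport of vorticity gives $\frac d{dt}\int_{\Fp}\theta\omega=\int_{\Fp}\omega\,(v-\ell)\cdot\nabla\theta$, so
\begin{align*}
\frac12\int_{\Gamma_+}\frac{|v|^2}{1+|x|^2}\,ds
={}&\frac d{dt}\int_{\Fp}\theta\omega\,dx+\int_{\Fp}\big(\omega\,\ell\cdot\nabla\theta+v\cdot(v\cdot\nabla)X\big)\,dx\\
&-\int_{\Gamma_+}(v\cdot X)(\ell\cdot\n)\,ds .
\end{align*}
The last integrand vanishes on the half lines. On the half circle its modulus is at most $|v||\ell|\leq\frac14\frac{|v|^2}{1+|x|^2}+2|\ell|^2$, and the first term of this bound is absorbed by the left-hand side. By \eqref{vort} and \eqref{energy}, both integrals over $\Fp$ are bounded uniformly in $n$ and $t$, and so is $\ell$. Integration in time concludes the proof.
\end{proof}

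\subsection{Extension by zero}

We identify $\R^2$ with $\C$ and write $\db:=\frac12(\partial_1+i\partial_2)$. Fix $\chi\in C_c^\infty(\R^2;[0,1])$ and define, on the whole plane,
\begin{equation}\label{Fn}
F^n:=\chi\,\mathbf 1_{\Fp}\,(v_1^n-iv_2^n).
\end{equation}

\begin{Lemma}\label{dom}
For each $t$, the distribution $\db F^n(t)$ is a bounded measure. There are bounded nonnegative measures $\nu^n(t)$ and a bounded sequence $(A^n)_n$ in $L^2(0,T)$ such that
\begin{equation}\label{hyp}
|\db F^n(t)|\leq\nu^n(t),\qquad \|\nu^n(t)\|_{H^{-1}(\R^2)}\leq A^n(t).
\end{equation}
\end{Lemma}

\begin{proof}
We have $2\db(v^n_1-iv^n_2)=-i\omega^n$ in $\Fp$, and $2\db\mathbf 1_{\Fp}=-(\n_1+i\n_2)\,ds$, where $ds$ is arc length on $\Gamma_+$. Hence
\begin{gather*}
2\db F^n=-i\chi\,\omega^n\mathbf 1_{\Fp}+\sigma^n,\\
\sigma^n:=(v_1^n-iv_2^n)\big(2\db\chi\,\mathbf 1_{\Fp}\,dx-\chi\,(\n_1+i\n_2)\,ds\big).
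\end{gather*}
By the Cauchy--Schwarz inequality and the trace theorem from $H^1(\R^2)$ to $L^2(\Gamma_+)$, the $H^{-1}$ norms of $\sigma^n$ and of $|\sigma^n|$ are at most
\[
a^n(t):=C\big(\|v^n(t)\|_{L^2(\F)}+\|\chi v^n(t)\|_{L^2(\Gamma_+)}\big).
\]
The same is true of $\db F^n$, because $\|F^n\|_{L^2}\leq\|v^n\|_{L^2(\F)}$. Since $\omega^n\geq0$ in $\Fp$, the measure
\[
\nu^n:=\chi\,\omega^n\mathbf 1_{\Fp}+|\sigma^n|=i\,(2\db F^n-\sigma^n)+|\sigma^n|
\]
dominates $|\db F^n|$. By its second expression, its $H^{-1}$ norm is at most $A^n:=4a^n$. This sequence is bounded in $L^2(0,T)$ by \eqref{energy} and Lemma \ref{trace}.
\end{proof}

\subsection{Weak continuity of the square}

The next lemma involves neither a boundary nor an evolution equation. We use the Bessel kernel $G$, that is, the fundamental solution of $1-\Delta$ in $\R^2$. It is a positive decreasing function of $|x|$, and $G(x)\geq c\log(1/|x|)$ for some $c>0$. For bounded nonnegative measures $\alpha,\beta\in H^{-1}(\R^2)$,
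\begin{equation}\label{bessel}
\iint G(a-b)\,d\alpha(a)\,d\beta(b)\leq\|\alpha\|_{H^{-1}}\|\beta\|_{H^{-1}} .
\end{equation}

\begin{Lemma}\label{cancel}
Let $D$ be a closed disk. Let $(F^n)_n$ be a bounded sequence in $C([0,T];L^2(\C))$, supported in $D$, which satisfies the conclusion of Lemma \ref{dom}. Assume that $F^n(t)\rightharpoonup F(t)$ in $L^2$ for every $t$. Then, for every $\varphi\in C^1([0,T]\times\C;\C)$ supported in $[0,T]\times D$,
\[
\int_0^T\!\!\int_\C(F^n)^2\,\db\varphi\,dx\,dt\longrightarrow\int_0^T\!\!\int_\C F^2\,\db\varphi\,dx\,dt .
\]
\end{Lemma}

\begin{proof}
Set $\mu^n:=\db F^n$ and $B(f,g):=\int_0^T\!\int_D fg\,\db\varphi\,dx\,dt$. Cauchy's formula states that $f=\frac1{\pi z}*\db f$ for every compactly supported distribution $f$. We fix $t$ and apply it first to $\varphi$. With $z=x_1+ix_2$ and $a\neq b$, partial fractions give
\[
\frac1{\pi^2}\int_D\frac{\db\varphi(z)}{(z-a)(z-b)}\,dx=\frac{\varphi(b)-\varphi(a)}{\pi(a-b)}=:k(t,a,b),
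\]
and $k$ is bounded. We then apply it to $F^n$ and $F^j$, and obtain
\begin{equation}\label{rep}
\int_D F^nF^j\,\db\varphi\,dx=\iint k(t,a,b)\,d\mu^n(a)\,d\mu^j(b).
\end{equation}
Fubini's theorem is justified by \eqref{hyp} and \eqref{bessel}. Indeed, they show that the diagonal is negligible, and for $a,b\in D$,
\[
\int_D\frac{dx}{|z-a||z-b|}\leq C\Big(1+\log^+\frac1{|a-b|}\Big)\leq C\,G(a-b).
\]

Let $\kappa:\C\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$ outside the unit disk. For $\delta>0$ set $k_\delta(t,a,b):=\kappa((a-b)/\delta)\,k(t,a,b)$. This is $\varphi(b)-\varphi(a)$ times a smooth function, so the mixed derivative $\db_a\db_bk_\delta$ is continuous. Define
\[
B_\delta(f,g):=\int_0^T\!\!\iint_{D\times D}f(t,a)\,g(t,b)\,\db_a\db_bk_\delta(t,a,b)\,da\,db\,dt .
\]
Integrating by parts in $a$ and in $b$, we get $B_\delta(F^n,F^j)=\int_0^T\!\iint k_\delta\,d\mu^n\,d\mu^j\,dt$. Moreover
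\[
|k-k_\delta|\leq C\,\mathbf 1_{|a-b|\leq\delta}\leq C\,\frac{G(a-b)}{G(\delta)} .
\]
Hence \eqref{rep}, \eqref{hyp} and \eqref{bessel} yield, with $C$ independent of $n$, $j$ and $\delta$,
\begin{equation}\label{key}
|(B-B_\delta)(F^n,F^j)|\leq\frac C{G(\delta)}\int_0^TA^nA^j\,dt\leq\frac C{G(\delta)} .
\end{equation}

The forms $B$ and $B_\delta$ are bounded on $L^2((0,T)\times D)$, so they are weakly continuous in each argument. Letting $j\to\infty$ and then $n\to\infty$ in \eqref{key}, we obtain $|(B-B_\delta)(F,F)|\leq C/G(\delta)$. On the other hand, $F^n(t)\otimes F^n(t)\rightharpoonup F(t)\otimes F(t)$ in $L^2(D\times D)$ for every $t$, so $B_\delta(F^n,F^n)\to B_\delta(F,F)$ by dominated convergence. Using \eqref{key} with $j=n$, we conclude that
\[
\limsup_{n\to\infty}|B(F^n,F^n)-B(F,F)|\leq\frac{2C}{G(\delta)} .
\]
The right-hand side tends to $0$ with $\delta$.
\end{proof}

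\subsection{Passage to the limit in the nonlinearity}

Let $\Psi\in\cH_T$, and set $\Theta(t,x):=\Psi(t,x)+\widetilde{\Psi(t,\tilde x)}$ for $x\in\overline{\F}$. Since $\div\Theta=0$,
\begin{align*}
v^n\cdot(v^n\cdot\nabla)\Theta
&=\big((v_1^n)^2-(v_2^n)^2\big)\partial_1\Theta_1+v_1^nv_2^n(\partial_1\Theta_2+\partial_2\Theta_1)\\
&=\Re\big[(v_1^n-iv_2^n)^2\,\db(\Theta_1+i\Theta_2)\big].
\end{align*}
Let $\varphi\in C^1_c([0,T]\times\C;\C)$ be any extension of $\Theta_1+i\Theta_2$. Its values in the solid do not matter, because $F^n$ vanishes there. In \eqref{Fn}, choose $\chi$ equal to $1$ on the support of $\varphi(t,\cdot)$ for all $t$, and let $D$ contain the support of $\chi$. By mirror symmetry,
\[
\int_{\F}v^n\cdot(v^n\cdot\nabla)\Psi\,dx=\int_{\Fp}v^n\cdot(v^n\cdot\nabla)\Theta\,dx=\Re\int_\C(F^n)^2\,\db\varphi\,dx .
\]
The same identity holds for $v$ and $F:=\chi\mathbf 1_{\Fp}(v_1-iv_2)$. By \eqref{energy}, \eqref{conv} and Lemma \ref{dom}, Lemma \ref{cancel} applies. This proves \eqref{goal}, and Theorem \ref{main} follows. \qed

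\begin{Remark}
For every $t$, $\curl v(t)$ is the limit of $\omega^n(t)$ in $\mathcal D'(\F)$. By \eqref{vort}, it is a measure which is odd in $x_2$, nonnegative in $\Fp$, and of total variation at most $2M$. The solution thus stays in the class considered by Delort on each side of the axis.
\end{Remark}

\section*{Appendix}

\subsection*{Proof of \eqref{stokes}}

Extend $p$ to a $C^1$ function on $\R^2$. The fields $\nabla p$ and $\Psi$ belong to $L^2(\R^2)$ and are respectively curl free and divergence free, so they are orthogonal by Plancherel's theorem. Since $\n$ points into the disk,
\[
\int_{\F}\nabla p\cdot\Psi\,dx=-\ell_\Psi\cdot\int_{\So}\nabla p\,dx=\ell_\Psi\cdot\int_{\partial\So}p\,\n\,ds .
\]

\subsection*{Proof of \eqref{bessel}}

We have $G=\int_0^\infty e^{-s}h_s\,ds$, where $h_s(x):=(4\pi s)^{-1}e^{-|x|^2/(4s)}$ is the heat kernel. This shows that $G$ is positive and decreasing in $|x|$. The range $|x|^2<s<1$ gives the logarithmic lower bound. With the unitary Fourier transform,
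\[
\iint h_s(a-b)\,d\alpha(a)\,d\beta(b)=\int_{\R^2}e^{-s|\xi|^2}\,\overline{\hat\alpha}\,\hat\beta\,d\xi\leq\int_{\R^2}e^{-s|\xi|^2}|\hat\alpha||\hat\beta|\,d\xi .
\]
We multiply by $e^{-s}$ and integrate in $s$. By Tonelli's theorem, the left-hand side of \eqref{bessel} is at most $\int(1+|\xi|^2)^{-1}|\hat\alpha||\hat\beta|\,d\xi$, and the Cauchy--Schwarz inequality concludes.

\end{document}
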